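\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{A logarithmic limit to phase determination by photon counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from an identity for the error of a Bayesian phase estimate, and from
an analysis of successive measurements on identical spins, this paper finds how
accurately photon counting can determine the phase difference of two independent
lasers of unequal intensity. Arbitrary feedback is allowed, but no storage of
light. If $Q$ is the quantum Fisher information and $z$ the relative intensity
difference, the best phase variance is $1/Q+c\,z^2\ln Q/Q^2$, where
asymptotically $3/4\le c\le 32/33$. A joint measurement has no logarithmic term,
while feedback with a balanced beam splitter has $c\ge1$. The gain over the
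balanced splitter comes from counting near a dark fringe, and is available only
while the first $Q^{1/3}$ units of information are collected. For a coherent
pulse of $\bar n$ photons, the result rules out the asymptotic law
$1/(4\bar n)+{\rm const}/\bar n^2$ that has been proposed, on numerical grounds,
for adaptive photon counting.
\end{abstract}

\maketitle

\section{Introduction}

The determination of the phase difference of two lasers is studied as an
optimization problem. Neri~\cite{Neri} obtained the phase distribution that
follows from photon counts behind a fixed 50/50 splitter, and pointed out that
the counts fix the phase of the remaining light only statistically. Here the
residual uncertainty is minimized over all photon-counting receivers with
feedback.

The uncertainty is measured by the Holevo variance $V$. Let $Q$ be the quantum
Fisher information of the detected light, and $z>0$ the difference of the two
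intensities divided by their sum. It is proved that, for large $Q$, the smallest
variance allowed by photon counting obeys
\begin{equation}
\frac34-o(1)\;\le\;\frac{Q^2}{z^2\ln Q}\left(V_{\min}-\frac1Q\right)
\;\le\;\frac{32}{33}+o(1). \label{main}
\end{equation}
A joint measurement of all the light gives $V=1/Q+O(Q^{-2})$. Photon counting
therefore reaches the quantum limit at first order, as expected from
Ref.~\cite{GM}, but misses it at second order by an unbounded factor.

The closest earlier results concern a coherent pulse and a strong reference.
For adaptive photon counting, Ref.~\cite{RG} inferred from simulations a
variance with no logarithm. For homodyne-type detection, Refs.~\cite{WK,BW}
found an excess variance of order $\ln\bar n/\bar n^2$, by an argument that is
restricted to Gaussian measurements. Both are compared with Eq.~(\ref{main}) in
Sec.~\ref{lasers}, after the problem has been solved for qubits.

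\section{Bayesian Estimates}

Let $\phi$ be uniformly distributed on the circle, and let $N$ measurements be
made in succession. Each may depend on the earlier outcomes and on random
numbers, which are counted as part of the record. Its outcome probabilities are
written $p_k(\phi)$, and a prime denotes a derivative. Suppose that the Fisher
information of a single measurement never exceeds $v^2\le1$. Define the
\emph{loss} of the $j$th measurement and the total loss by
\begin{equation}
\ell_j(\phi)=v^2-\sum_k\frac{p_k'^2}{p_k}\ge0,\qquad L=\sum_{j=1}^N\E\,\ell_j,
\end{equation}
where $\E$ averages over the phase and the record. We put $Q=Nv^2$ and use
$t_j=jv^2$ as a clock: a block of $j$ measurements has \emph{duration} $t_j$.
Prescribed durations are rounded down to multiples of $v^2$.

By Bayes theorem, the phase distribution $P_j(\phi)$ after $j$ steps is
proportional to the product of the probabilities of the observed outcomes. Hence
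$Y_j=P_j'/P_j=s_1+\dots+s_j$, where the \emph{score} $s_i$ is $p_k'/p_k$ for the
$i$th outcome. Since $\sum_kp_k'=0$, the sequence $Y_j$ is a martingale at fixed
$\phi$, and
\begin{equation}
\E\int4\big(\sqrt{P_j}\big)'^2d\phi=\E Y_j^2=t_j-\sum_{i\le j}\E\,\ell_i\le t_j.
\label{fisher}
\end{equation}
Because $\max P_j\le1+\int|P_j'|$, the peak height and the mutual information
satisfy
\begin{equation}
\E\max P_j\le1+\sqrt{t_j},\qquad
I_j=\E\ln[2\pi P_j(\phi)]\le\ln[2\pi(1+\sqrt{t_j})]. \label{peak}
\end{equation}

Let $\phi_*$ be an estimate, $X=\phi-\phi_*$ and $Y=Y_N$. The largest possible
value of $\E\cos X$ is the sharpness $S=\E|\int P_Ne^{i\phi}d\phi|$, and
$V=S^{-2}-1$. Integration by parts, as in the van Trees
inequality~\cite{GL}, gives
\begin{equation}
\E[Yh(X)]=-\E\,h'(X) \label{parts}
\end{equation}
for every periodic Lipschitz function $h$. Put
\begin{equation}
F(X)=\sin X+i(1-\cos X),\qquad W=\E\,|Y+QF(X)|^2 .
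\end{equation}
By Eqs.~(\ref{fisher}) and (\ref{parts}),
$W=Q-L-2Q\,\E\cos X+2Q^2\,\E(1-\cos X)$. Thus
\begin{equation}
D\equiv2Q(Q+1)(1-S)-Q=L+\min_{\phi_*}W . \label{identity}
\end{equation}
The variance increases with $D$, and for $D=O(\ln Q)$ it is
\begin{equation}
V=\frac1Q+\frac{D+O(1)}{Q^2}. \label{VD}
\end{equation}

\subsection{Large Scores}

Fisher information that comes from rare outcomes with very large scores cannot
be fully used by any estimate. To make this precise, write $y_+=\max(y,0)$ and
\[
h_i={\rm sgn}(\sin X)\,(|\sin X|-2i/\sqrt Q)_+,\qquad B_i=Q^2\,\E h_i^2 .
\]
For $i\ge1$, Markov's inequality gives $\Pr(h_i\ne0)\le B_{i-1}/4Q$. From
Eq.~(\ref{parts}),
\[
\frac{B_i}{Q}-\frac{B_{i-1}}{4Q}\le\E[(Y+Q\sin X)h_i]\le\frac{W+B_i}{2Q}.
\]
So $B_i\le W+B_{i-1}/2$. As $B_0\le Q^2$, we get $B_i\le2W+1$ for
$i=\lceil2\log_2Q\rceil$. Define
\begin{equation}
R=2\lceil2\log_2Q\rceil\sqrt Q,\qquad \Phi(y)=(|y|-R)_+^2 .
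\end{equation}
Since $(|Y|-R)_+\le|Y+Q\sin X|+Q|h_i|$, it follows that $\E\Phi(Y)\le6W+2$.

Now $\Phi''=2$ outside an interval of length $2R$, so Taylor's formula gives
\[
\Phi(y+s)-\Phi(y)-s\Phi'(y)\ge(|s|-2R)_+^2\ge\tfrac14s^2\,1_{|s|\ge4R}.
\]
Take $y=Y_{j-1}$ and $s=s_j$, average, and sum over $j$. The linear terms vanish
by the martingale property. With Eq.~(\ref{identity}), the result is
\begin{equation}
D\ge\sum_{j=1}^N\E\,\ell_j^*-\frac13,\qquad
\ell^*=\ell+\frac1{24}\sum_{k:\,|p_k'/p_k|\ge4R}\frac{p_k'^2}{p_k}.
\label{penalty}
\end{equation}

\section{Spin Systems}

Consider $N$ qubits with the a-priori density operator
\begin{equation}
\hat\Pi=\int_0^{2\pi}\frac{d\phi}{2\pi}
\left(\frac{\hat1+\vec r(\phi)\cdot\hat{\vec\sigma}}2\right)^{\otimes N},
\qquad \vec r=(v\cos\phi,\,v\sin\phi,\,z), \label{prior}
\end{equation}
where $v^2+z^2=1$, $v>0$ and $z\ge z_0>0$. The qubits are measured one at a
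time. All constants $C$, and all $O$ and $o$ terms, depend only on $z_0$ unless
indicated. In particular they are uniform as $v\to0$, which is needed for the
optical application.

\subsection{Exact Losses}

Refining a POVM can only help, so we take its elements to be
$w_k(\hat1+\vec n_k\cdot\hat{\vec\sigma})$, with $|\vec n_k|=1$, $\sum w_k=1$
and $\sum w_k\vec n_k=0$. (The sums may be replaced by integrals.) Let
$\rho,\tau,\beta$ be the components of $\vec n$ along the orthonormal vectors
$\vec r$, $\vec r\,'/v$ and $\vec r\times\vec r\,'/v$. An outcome has
probability $w(1+\rho)$ and score $s=v\tau/(1+\rho)$. Set
\[
q=w(1-\rho),\qquad U=\frac{\beta^2}{\beta^2+\tau^2},\qquad
U^*=U+\frac{1-U}{24}\,1_{|s|\ge4R}.
\]
Then $\sum q_k=1$ and $p'^2/p=v^2q(1-U)$. The Fisher information is thus at most
$v^2$, and
\begin{equation}
\ell=v^2\sum_kq_kU_k,\qquad \ell^*=v^2\sum_kq_kU_k^* . \label{loss}
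\end{equation}
For one element, choose the origin of $\phi$ so that $\vec n=(n_x,0,n_z)$. Then
$\tau=-n_x\sin\phi$ and $\beta=vn_z-zn_x\cos\phi$, so that
\begin{equation}
U=\frac{z^2m^2}{1+z^2m^2},\qquad m=\frac{A-\cos\phi}{\sin\phi},\qquad
A=\frac{vn_z}{zn_x}, \label{U}
\end{equation}
with $A=\infty$ if $n_x=0$.

Two projective measurements will be used. The \emph{mid-fringe} measurement at
$\theta$ has axis $\vec r\,'(\theta)/v$ and outcomes $y=\pm1$, with
\begin{equation}
p_y=\frac{1+yx}2,\qquad x=vu,\qquad u=\sin(\phi-\theta),\qquad
\ell=\frac{z^2x^2}{1-x^2}. \label{mid}
\end{equation}
The \emph{dark-fringe} measurement at $\theta$ has axis $\vec r(\theta)$. The
outcome $-\vec r(\theta)$ is called a click, and
\begin{equation}
p_{\rm click}=v^2u,\qquad u=\sin^2\frac{\phi-\theta}2,\qquad
\ell=\frac{z^2v^2u}{1-v^2u}\le v^2u. \label{dark}
\end{equation}
Both have $\ell\to0$ as $\phi\to\theta$. For a small error in $\theta$, the
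second loses a quarter as much as the first.

For comparison, the canonical phase measurement~\cite{Holevo} on all $N$ qubits
has $S=\sum_k\sqrt{b_kb_{k+1}}$, where $b_k$ is the binomial distribution with
parameters $N$ and $(1-z)/2$. This sum is the mean of $\sqrt{1+\xi}$, where
$1+\xi=4f(1-f)/v^2$ and $f$ is the success frequency in $N+1$ such trials. Up to
$O(Q^{-2})$, the first four moments of $\xi$ are $-v^2/Q$, $4z^2/Q$, $0$ and
$0$. Expanding the square root gives $S=1-1/(2Q)+O(Q^{-2})$, that is,
\begin{equation}
D=O(1)\qquad\mbox{(joint measurement).} \label{joint}
\end{equation}

\subsection{Lower Bounds}

We will show that, uniformly over POVMs and over real periodic functions $g$
with $\int g^2=1$,
\begin{align}
\int\Big(4g'^2+\frac{\lambda^2\ell}{z^2v^2}\,g^2\Big)d\phi&\ge[1-o(1)]\lambda
&&(\lambda\to\infty), \label{S1}\\
\int\Big(4g'^2+\frac{\lambda^2\ell^*}{z^2v^2}\,g^2\Big)d\phi&\ge[2-o(1)]\lambda
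&&(Q\to\infty,\;\;Q^{1/3}\ln Q\le\lambda\le Q). \label{S2}
\end{align}
These are bounds on a ground-state energy. They are first proved on a short arc,
and then extended by the localization method of Ref.~\cite{Simon}.

\subsubsection{Short Arcs}

Fix $\Lambda,\epsilon>0$. Replace $\ell/v^2$ and $\ell^*/v^2$ by $U$ and $U^*$
for a single element. Let $g$ be supported in an arc of length
$\Lambda/\sqrt\lambda$ on which $1-\rho\ge\epsilon$. The sign of $n_x$ is free,
so the center of the arc can be taken to satisfy $|\phi_c|\le\pi/2$.

Suppose that one of the inequalities fails by a fixed fraction along a sequence
with $\lambda\to\infty$. Pass to a subsequence on which $\sqrt\lambda\,\phi_c$
is either divergent or bounded. Rescale by $x=\sqrt\lambda(\phi-\phi_c)$ in the
first case and by $x=\sqrt\lambda\,\phi$ in the second. The rescaled, normalized
functions have bounded supports and bounded $\int g'^2$. A subsequence converges
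uniformly, and weakly in $H^1$, to a normalized function, again called $g$.

By Eq.~(\ref{U}), along a further subsequence the potential $\lambda U/z^2$
tends almost everywhere to $\mu^2$, where
\[
\mu=x-x_0\quad\mbox{(first case)},\qquad
\mu=\frac x2-\frac\nu x,\quad \nu=\lim\lambda(1-A)\quad\mbox{(second case)}.
\]
In the first case we used $\sin\phi/\sin\phi_c\to1$ on the arc. By Fatou's
lemma, ${\cal E}=\int(4g'^2+\mu^2g^2)dx$ is less than 1 for Eq.~(\ref{S1}), or
less than 2 for Eq.~(\ref{S2}). In particular, $x_0$ or $\nu$ is finite.

The first case is a harmonic oscillator, for which ${\cal E}\ge2$. In the second
case, suppose that $g(0)=0$. With $h=x/2-(\nu+1)/x$ one has
$h^2-2h'=\mu^2-2-x^{-2}$, and therefore
\begin{equation}
0\le\int(2g'+hg)^2dx\le{\cal E}-2 . \label{node}
\end{equation}
The integrals converge by Hardy's inequality, and there is no boundary term
because $g^2=o(|x|)$. If $\nu\ne0$, finiteness of $\cal E$ forces $g(0)=0$. Only
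$\nu=0$ remains, which is the dark fringe. There $\mu=x/2$ and ${\cal E}\ge1$.
This is a contradiction for Eq.~(\ref{S1}).

For Eq.~(\ref{S2}) with $\nu=0$, we have $A\to1$, so eventually $|n_x|\le2v/z$.
On the arc,
\[
|s|=\frac{v(1-\rho)(1-U)}{|\tau|}\ge\frac{\epsilon z(1-U)}{2|\phi|}.
\]
Where $|\phi|\le\epsilon z/16R$, either $U\ge1/2$ or $|s|\ge4R$, so that
$U^*\ge1/24$. After rescaling, this is a barrier of height at least $\lambda/24$
and of width proportional to $\sqrt\lambda/R\to0$. Its area is at least a
constant times
\begin{equation}
\lambda^{3/2}/R\to\infty. \label{barrier}
\end{equation}
Uniform convergence then forces $g(0)=0$, and Eq.~(\ref{node}) gives the
contradiction. Eq.~(\ref{barrier}) is the origin of the scale $Q^{1/3}$.

\subsubsection{The Whole Circle}

Choose functions $\zeta_i$ with $\sum\zeta_i^2=1$, supported in arcs of length
$\Lambda/\sqrt\lambda$, with $\sum\zeta_i'^2\le C\lambda/\Lambda^2$. Then
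\[
\int g'^2\ge\sum_i\int(\zeta_ig)'^2-C\lambda/\Lambda^2 .
\]
On each arc, replace $q_k$ in Eq.~(\ref{loss}) by the smaller constant
$w_k[\min(1-\rho_k)-\epsilon]_+$. Since $|\rho_k'|\le1$, these constants have a
sum between $1-\epsilon-\Lambda/\sqrt\lambda$ and 1. Share the kinetic term among
the elements with the same weights, and apply the short-arc result to each
$\zeta_ig$ and each $k$. Letting $\lambda\to\infty$, and then $\Lambda\to\infty$
and $\epsilon\to0$, proves Eqs.~(\ref{S1}) and (\ref{S2}).

Now insert $g=\sqrt{P_j}$ and the POVM of step $j+1$, and average with the help
of Eq.~(\ref{fisher}). The choices $\lambda=2t_j$ in Eq.~(\ref{S1}) and
$\lambda=t_j$ in Eq.~(\ref{S2}) give
\begin{equation}
\E\,\ell_{j+1}\ge[1-o(1)]\frac{z^2}{4j}\quad(t_j\to\infty),\qquad
\E\,\ell^*_{j+1}\ge[1-o(1)]\frac{z^2}{j}\quad(t_j\ge Q^{1/3}\ln Q).
\end{equation}
Let $L_{\min}(T)$ be the infimum of the total loss over all strategies of
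duration $T$. It is nondecreasing in $T$. Summing over $j$ and using
Eq.~(\ref{penalty}), we find
\begin{align}
L_{\min}(T)&\ge[\tfrac14-o(1)]\,z^2\ln T, \label{Llow}\\
D&\ge L_{\min}(Q^{1/3}\ln Q)+[\tfrac23-o(1)]\,z^2\ln Q . \label{Dlow}
\end{align}

If all the $\vec n_k$ lie on the equator, then $A=0$ and the case $\nu=0$ cannot
occur. Eq.~(\ref{S1}) then holds with 2 in place of 1, so that
\begin{equation}
D\ge L\ge[1-o(1)]\,z^2\ln Q\qquad\mbox{(equatorial measurements).}
\label{equator}
\end{equation}

\subsection{Feedback}

To obtain upper bounds, the loss of each step is compared with the information
that it gains. This idea is taken from the theory of bandit
problems~\cite{RVR}. It avoids any assumption on the shape of $P_j$.

Consider steps of the types (\ref{mid}) and (\ref{dark}), and let $\bar u_j$ be
the mean of $u_j$ with respect to $P_{j-1}$. For either type $|u'|\le1$, and the
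relative entropy between the outcome distributions for two values $u,\bar u$ is
at least $v^2(u-\bar u)^2/4$. (Use Pinsker's inequality for the first type and
the Hellinger distance for the second.) Cut the circle into
$\lceil2\pi/\epsilon\rceil$ equal bins. If $|u_j-\bar u_j|>2\epsilon$, the
conditional mean of $u_j$ in the bin of $\phi$ differs from $\bar u_j$ by more
than $\epsilon$. The information gained about the bin, summed over the steps,
cannot exceed its entropy. Hence
\begin{equation}
\sum_jv^2\Pr(|u_j-\bar u_j|>2\epsilon)\le
4\epsilon^{-2}\ln\lceil2\pi/\epsilon\rceil . \label{bins}
\end{equation}

\subsubsection{Mid-Fringe Tracking}

For $i<j\le k$, measure at mid-fringe with
$\theta_j=\arg\int P_{j-1}e^{i\phi}d\phi$ (any angle if the integral vanishes).
Then $\bar u_j=0$, and Pinsker's inequality gives $I_j-I_{j-1}\ge\E x_j^2/2$. By
Eq.~(\ref{mid}), $\ell\le z^2x^2/(1-4\epsilon^2)+v^21_{|u|>2\epsilon}$. So
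Eq.~(\ref{bins}) yields, for every small $\epsilon$,
\begin{equation}
\sum_{i<j\le k}\E\,\ell_j\le\frac{2z^2}{1-4\epsilon^2}(I_k-I_i)+C_\epsilon .
\label{midloss}
\end{equation}

The same block locates the phase modulo $\pi$. Put $\Sigma=\sum_jx_j^2$. Since
$\bar u_j=0$, Bayes theorem reads $P_k=P_i\prod_j(1+y_jx_j)$. At fixed $\phi$,
the conditional mean of $(1+yx)^{-1/2}$ is
$(\sqrt{1+x}+\sqrt{1-x})/2\le e^{-x^2/8}$. Thus
$\E[e^{\Sigma/8}(P_i/P_k)^{1/2}]\le1$. H\"older's inequality, with
$\E[1/P_i(\phi)]\le2\pi$ and Eq.~(\ref{peak}), gives
\begin{equation}
\E\,e^{\Sigma/16}\le[2\pi(1+\sqrt Q)]^{1/4}. \label{Sigma}
\end{equation}
Let $\tilde\phi$ minimize $\sum_j\sin^2(\tilde\phi-\theta_j)$. As
$|\sin(\phi-\tilde\phi)|\le|\sin(\phi-\theta_j)|+|\sin(\tilde\phi-\theta_j)|$,
we have
\begin{equation}
(t_k-t_i)\sin^2(\phi-\tilde\phi)\le4\Sigma\le160\ln Q, \label{pilot}
\end{equation}
except with probability $O(Q^{-2})$.

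\subsubsection{Dark-Fringe Tracking}

Eq.~(\ref{midloss}) corresponds to half a nat for each $z^2$ of loss. A suitably
placed dark fringe does better. The reason is the inequality
\begin{equation}
G(\xi)\equiv(\xi+1)^2\ln|\xi+1|+(\xi-1)^2\ln|\xi-1|\ge\gamma\xi^2,
\qquad\gamma=2.444. \label{G}
\end{equation}
To verify it, take $\xi>0$ and note that $(G/\xi^2)'=2H/\xi^3$, with
\[
H=\xi^2-(\xi+1)\ln(\xi+1)+(\xi-1)\ln|\xi-1|,\qquad
H'=2\xi-\ln\frac{\xi+1}{|\xi-1|}.
\]
Here $H(0)=0$, and $H'$ is negative on $(0,1)$ and increasing on $(1,\infty)$.
So $H$ changes sign only once. Also $-0.042<H(1.7)<0<H(1.75)$ and $H'(1.7)>0$.
The minimum of $G/\xi^2$ therefore lies in $[1.7,1.75]$, and is within $0.0009$
of $G(1.7)/1.7^2>2.4449$.

Fix a small $\epsilon$. Before each step, write
$\int P_{j-1}e^{i\phi}d\phi=S_0e^{i\theta_0}$ with $S_0\ge0$. There are two
cases.

If $1-S_0>\epsilon^3$, put the dark fringe at a uniformly random angle. The
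average variance of $u$ is $(1-S_0^2)/8\ge\epsilon^3/8$. The event
$|u-\bar u|>2\epsilon^3$ then has probability at least $\epsilon^3/16$. By
Eq.~(\ref{bins}), with $\epsilon^3$ for $\epsilon$, all such steps together have
mean loss at most $C_\epsilon$.

If $1-S_0\le\epsilon^3$, let $\Gamma$ be the arc $|\phi-\theta_0|\le\epsilon$.
Let $\bar\phi$ and $\sigma^2$ be the mean and variance of $\phi$ conditional on
$\Gamma$. Put the dark fringe at
\begin{equation}
\theta=\bar\phi\pm\sigma/\sqrt{\gamma-1},
\end{equation}
with a random sign. Then $|\theta-\theta_0|=O(\epsilon^{3/2})$ and
$\bar u=O(\epsilon^3)$, while $u\ge\epsilon^2/C$ outside $\Gamma$. By
Eq.~(\ref{bins}) again, phases outside $\Gamma$ contribute at most $C_\epsilon$
to the total loss.

Write $\langle\cdot\rangle$ for the mean conditional on $\Gamma$. The remaining
loss of the step is $z^2v^2\Pr(\Gamma)\langle u\rangle[1+O(\epsilon^2)]$. The
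information gained is at least
\[
v^2\Pr(\Gamma)\,\big\langle u\ln(u/\langle u\rangle)\big\rangle,
\]
by the chain rule, and because the no-click term is nonnegative by convexity.
The variable $\xi=\sqrt{\gamma-1}\,(\phi-\bar\phi)/\sigma$ has
$\langle\xi\rangle=0$ and $\langle\xi^2\rangle=\gamma-1$. On $\Gamma$ we have
$u/\langle u\rangle=u_\pm[1+O(\epsilon^2)]$, where $u_\pm=(\xi\mp1)^2/\gamma$.
Eq.~(\ref{G}) gives
\[
\frac12\sum_\pm\langle u_\pm\ln u_\pm\rangle
=\frac{\langle G(\xi)\rangle}\gamma-\ln\gamma\ge\gamma-1-\ln\gamma>0.55 .
\]
Since $|u\ln u|\le u\ln u+2/e$, the factor $1+O(\epsilon^2)$ lowers this bound
by $O(\epsilon^2)$ at most. Summing over the steps, using Eq.~(\ref{peak}), and
letting $\epsilon\to0$ after $T\to\infty$, we obtain
\begin{equation}
L_{\min}(T)\le[\tfrac{10}{11}+o(1)]\,z^2\ln T . \label{Lup}
\end{equation}

\subsubsection{The Complete Strategy}

Put $T=Q^{1/3}/\ln Q$ and $\Delta=Q^{-1/2}\ln Q$, so that $T^{3/2}\Delta\to0$.
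The qubits are measured in four stages.
\begin{enumerate}
\item For a duration $T$, use any strategy with loss at most $L_{\min}(T)+1$.
\item For a duration $T$, use mid-fringe tracking. Let $\phi_1$ be the estimate
of Eq.~(\ref{pilot}).
\item For a duration $t=\sqrt{\ln Q}$, put a dark fringe at $\phi_1$. Replace
$\phi_1$ by $\phi_1+\pi$ if there are more than $t/2$ clicks. Repeat this test
once, with $t=\ln^2Q$.
\item Use mid-fringe tracking on all remaining qubits. Of the estimates
$\tilde\phi$ and $\tilde\phi+\pi$ from this block, let $\phi_2$ be the one
nearer to $\phi_1$.
\end{enumerate}
When Eq.~(\ref{pilot}) holds in stage 2, each test has a binomial count with
mean below $t/4$ or above $3t/4$. It fails with probability at most $e^{-t/C}$,
by the Chernoff bound. Therefore
\begin{equation}
\Pr(|\phi-\phi_2|>\Delta)=O(Q^{-2}), \label{good}
\end{equation}
the distance being taken on the circle. By Eq.~(\ref{dark}), stage 3 loses at
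most
\[
\sqrt{\ln Q}+\ln^2Q\,\big(e^{-\sqrt{\ln Q}/C}+CT^{-1}\ln Q\big)=o(\ln Q).
\]

Next we show that a small loss in stage 1 implies a large information gain. For
$|A|\le1$, the odd function $m$ of Eq.~(\ref{U}) tends to zero at $\arccos A$,
and $m'=(1-A\cos\phi)/\sin^2\phi\ge1/2$. For $|A|>1$, $|m|$ is larger than for
$A/|A|$. So $U\ge d^2/C$, where $d$ is the distance from $\phi$ to the nearer of
two points. On an arc of length $1/2$, the minima of the $q_k$ add up to at
least $1/2$. Convexity of the exponential, used on each such arc, gives
$\int e^{-\lambda\ell/v^2}d\phi\le C/\sqrt\lambda$ for every POVM and every
$\lambda>0$. By the positivity of relative entropy,
\[
I_{j-1}\ge\tfrac12\ln\lambda-\lambda\,\E\,\ell_j/v^2-C .
\]
By Eq.~(\ref{Lup}), some step of stage 1 has $\E\,\ell_j/v^2\le CT^{-1}\ln T$.
The choice $\lambda=T/\ln T$ shows that stage 1 gains at least
$[\frac16-o(1)]\ln Q$ nats. By Eq.~(\ref{peak}), stages 2 and 4 together gain at
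most $[\frac13+o(1)]\ln Q$. Eq.~(\ref{midloss}) now gives
\begin{equation}
L\le L_{\min}(Q^{1/3}/\ln Q)+[\tfrac23+o(1)]\,z^2\ln Q . \label{Ltotal}
\end{equation}

\subsubsection{The Final Estimate}

It remains to find an estimate with $W=O(1)$. We use one Newton step from
$\phi_2$, as in Le Cam's one-step estimator~\cite{vdV}, after smoothing the
poles of the early scores.

In stages 1--3, whose duration is at most $3T$, write $p_k=\alpha_kf_k$, with
$f_k=1+\kappa_k\cos(\phi-\vartheta_k)$ and $0\le\kappa_k\le1$. Averaging the
Fisher information over $\phi$, with $f_k\le2$, gives
$\sum\alpha_k\kappa_k^2\le4v^2$. Also $|f''|=|1-f|\le\kappa$. From
$f\ge\min[1,1+\cos(\phi-\vartheta)]$ we get
\begin{equation}
f'^2\le2\kappa^2f,\qquad\int\frac{d\phi}{f+\Delta^2}\le\frac C\Delta .
\label{f}
\end{equation}
Define $\tilde s=f'/(f+\Delta^2)$ in stages 1--3 and $\tilde s=s$ in stage 4,
and put
\begin{equation}
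\tilde Y(\phi)=\sum_j\tilde s_j(\phi),\qquad \phi_*=\phi_2+\tilde Y(\phi_2)/Q .
\end{equation}
In the estimates below, each sum is split into a martingale and a sum of
conditional means, given $\phi$ and the past.

Consider first an early step. Since $\sum\alpha f'=0$, the conditional mean of
$s-\tilde s$ is
\[
\sum\frac{\alpha f'\Delta^2}{f+\Delta^2}
=\sum\frac{\alpha f'\Delta^2(1-f)}{(f+\Delta^2)(1+\Delta^2)}=O(v^2\Delta).
\]
Its conditional mean square is at most
$2\Delta^2\sum\alpha\kappa^2/(f+\Delta^2)$. By Eqs.~(\ref{peak}) and (\ref{f}),
this averages to $O(v^2\Delta\sqrt T)$. Hence
\begin{equation}
\E(Y-\tilde Y)^2\le C(T^{3/2}\Delta+T^2\Delta^2)=o(1). \label{e1}
\end{equation}

Now fix $|\delta|\le\Delta$ and write $f_\delta=f(\phi+\delta)$. Since
$|(\sqrt f)'|\le1$, the ratio $\chi=f/(f_\delta+\Delta^2)$ is at most 2.
Moreover $|\chi-1/(1+\Delta^2)|\le C\kappa$, by smoothness for $\kappa\le1/2$
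and by boundedness otherwise. Using $\sum\alpha f_\delta''=0$, the conditional
mean of $\tilde s'(\phi+\delta)$ is
\[
\sum\alpha\chi\Big(f_\delta''-\frac{f_\delta'^2}{f_\delta+\Delta^2}\Big)=O(v^2).
\]
As $|\tilde s'|\le3\kappa/(f+\Delta^2)$, its conditional mean square is at most
$18\sum\alpha\kappa^2/(f_\delta+\Delta^2)$, which averages to
$O(v^2\sqrt T/\Delta)$. So the early part of
$\sum_j[\tilde s_j'(\phi+\delta)+v^2]$ has mean square
$O(T^2+T^{3/2}/\Delta)$.

In stage 4 we have $1+yx\ge1-v\ge z_0^2/2$, and
\[
s'+v^2=v^2-\frac{v^2+yx}{(1+yx)^2}=(2v^2-1)yx+O(x^2).
\]
The shift by $\delta$ changes $x$ by at most $v\Delta$, and $y_j-x_j$ has zero
conditional mean. The late part of the sum thus has mean square at most
$C\,\E(1+\Sigma+Q\Delta^2)^2$, which is $O(\ln^4Q)$ by Eq.~(\ref{Sigma}).
Altogether,
\begin{equation}
\Delta^2\sup_{|\delta|\le\Delta}\E\,[\tilde Y'(\phi+\delta)+Q]^2=o(1). \label{e2}
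\end{equation}

Finally, $|\tilde s_j|\le\min(|s_j|,C/\Delta)$, and the conditional means of the
$\tilde s_j$ add up to $o(1)$. We use the Burkholder--Rosenthal
inequality~\cite{Burk}: for martingale differences $d_j$ with conditional
variances $\sigma_j^2$,
$\E(\sum d_j)^4\le C[\E(\sum\sigma_j^2)^2+\sum\E d_j^4]$. It gives
\begin{equation}
\E\,\tilde Y^4\le C(Q^2+Q/\Delta^2)\le CQ^2 . \label{e3}
\end{equation}

Suppose that $|\phi-\phi_2|\le\Delta$. Then
$\tilde Y+QX=\int_{\phi_2}^\phi(\tilde Y'+Q)$, whose square is at most
$\Delta\int_{-\Delta}^\Delta[\tilde Y'(\phi+\delta)+Q]^2d\delta$. Since $|F'|=1$
and $|F(X)-X|\le X^2/2$,
\[
|Y+QF(X)|\le|Y-\tilde Y|+|\tilde Y+QX|+\tilde Y^2/2Q .
\]
By Eqs.~(\ref{e1})--(\ref{e3}), this event contributes $O(1)$ to $W$. On the
opposite event, $|Y+QF|\le|Y-\tilde Y|+|\tilde Y|+2Q$, and Eqs.~(\ref{good}),
(\ref{e1}) and (\ref{e3}) again give $O(1)$. Thus $W=O(1)$.

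\subsection{Optimal Variance}

By Eq.~(\ref{identity}), the bound (\ref{Ltotal}) also holds for $D$. Together
with Eq.~(\ref{Dlow}) and the monotonicity of $L_{\min}$, it determines the
infimum of $D$ over all strategies:
\begin{equation}
D_{\min}(Q)=L_{\min}(Q^{1/3})+\tfrac23\,z^2\ln Q+o(\ln Q). \label{crossover}
\end{equation}
Eqs.~(\ref{Llow}) and (\ref{Lup}) place the coefficient of $z^2\ln Q$ between
$\frac1{12}+\frac23=\frac34$ and $\frac{10}{33}+\frac23=\frac{32}{33}$. With
Eq.~(\ref{VD}), this proves Eq.~(\ref{main}) for qubits. The upper bound is
reached by an explicit strategy, since dark-fringe tracking can be used in
stage 1.

Eq.~(\ref{crossover}) has a simple interpretation. A dark fringe is the more
tolerant of an error in its setting, but every click leaves a zero in the phase
distribution. Once the clock has passed $Q^{1/3}$, these zeros fall inside the
final peak often enough to cancel the advantage.

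\section{Laser Beams}\label{lasers}

As in Refs.~\cite{Neri,EF}, each beam is a train of identical coherent packages.
The amplitudes are $ae^{i\phi_a}$ and $be^{i\phi_b}$, with known $b>a$ and
independent, uniform phases. We measure $M$ packages of each beam in order to
determine $\phi=\phi_a-\phi_b$. For a later package, combined on a 50/50
splitter with a phase shift $\theta$, the predicted mean count in one port is
proportional to
\[
1+\frac{2ab}{a^2+b^2}\,{\rm Re}\int P_N(\phi)e^{i(\phi-\theta)}d\phi .
\]
So $S$ is the average fraction of the full fringe visibility that can be
predicted for the rest of the beams.

\subsection{Finite Intensities}

A \emph{photon-counting receiver} sends the two beams through a passive linear
network, with any number of vacuum inputs but no delay lines. Every output has a
counter of efficiency $\eta$. The network may be changed instantly, as any
function of time and of the earlier counts. A known frequency difference is a
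time-dependent phase shift, so both arrangements of Ref.~\cite{Neri} are
included.

Given the phases, the counting rate in port $k$ is proportional to
$\eta|{\cal U}_{ka}ae^{i\phi_a}+{\cal U}_{kb}be^{i\phi_b}|^2$, where $\cal U$ is
the unitary matrix of the network. The total rate depends neither on $\cal U$
nor on the phases. The arrival times are therefore independent of $\phi$, and
their number $N$ is Poissonian with mean $\eta M(a^2+b^2)$. Given these times,
the choice of port by each photon is a POVM on one qubit of Eq.~(\ref{prior}).
The parameters are
\begin{equation}
v=\frac{2ab}{a^2+b^2},\qquad z=\frac{b^2-a^2}{a^2+b^2},\qquad
Q=v^2\,\E N=\frac{4\eta Ma^2b^2}{a^2+b^2}. \label{dictionary}
\end{equation}
Conversely, every rank-one POVM with finitely many elements is realized by some
network. The measurements (\ref{mid}) and (\ref{dark}) need only a phase
shifter, a variable splitter and two counters.

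The randomness of $N$ does not change the results. The variable $Q_N=Nv^2$ has
mean $Q$ and variance $v^2Q$, and it leaves $[Q/2,2Q]$ with probability at most
$2e^{-Q/C}$. At fixed $N$,
\[
2(1-S)=\frac1{Q_N+1}+\frac{D}{Q_N(Q_N+1)} .
\]
The first term averages to $1/(Q+1)+O(Q^{-2})$. The coefficient of $D$, averaged
over that interval, is $[1+o(1)]/Q^2$. For the lower bound, reveal $N$ in advance
and use Eq.~(\ref{Dlow}), noting that $Q_N^{1/3}\ln Q_N\ge Q^{1/3}$. For the
upper bound, fix the durations of stages 1--3 from $Q$, and continue stage 4
until the light ends. The derivation is unchanged for $Q_N\in[Q/2,2Q]$.

Hence Eqs.~(\ref{main}) and (\ref{crossover}) hold for the two lasers, with the
parameters (\ref{dictionary}). Eq.~(\ref{joint}) holds for a joint measurement
on the light attenuated by $\eta$. Eq.~(\ref{equator}) holds for a 50/50
splitter with arbitrary phase feedback. Since $32/33<1$, for large $Q$ every
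such receiver is outperformed by one with a variable splitter.

\subsection{Strong Reference}

Let $b\to\infty$ at fixed $\bar n=\eta Ma^2$. Then $z\to1$ and $Q\to4\bar n$,
and the problem becomes the phase measurement of one coherent pulse. All the
bounds are uniform in this limit, so
\begin{equation}
\frac1{4\bar n}+\Big[\frac3{64}-o(1)\Big]\frac{\ln\bar n}{\bar n^2}
\le V_{\min}\le
\frac1{4\bar n}+\Big[\frac2{33}+o(1)\Big]\frac{\ln\bar n}{\bar n^2}.
\label{pulse}
\end{equation}
The canonical measurement has $V=1/(4\bar n)+5/(32\bar n^2)+O(\bar n^{-3})$
(see Ref.~\cite{WK}).

The lower bound in Eq.~(\ref{pulse}) applies to any receiver that measures
arbitrarily thin time slices of the pulse in succession. Cut the pulse into $N$
equal slices, and replace each by its normalized projection on zero and one
photons. The total change in trace distance is at most $\bar n/\sqrt N$. The new
state has the form (\ref{prior}), with $Q=4\bar n/(1+\bar n/N)^2$. One may then
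apply the qubit bound, whatever is done to each slice, and let $N\to\infty$ at
fixed $\bar n$.

This covers the adaptive displaced photon counting of Refs.~\cite{DB,RG}, because
each of its equal steps can be divided into slices whose counts are added.
Ref.~\cite{RG} reports
$V\approx(0.250\pm0.001)/\bar n+(0.520\pm0.010)/\bar n^2$, and concludes that
the asymptotic form is that of the canonical measurement. The logarithm grows
slowly, so this fit may well be adequate at moderate $\bar n$. But
Eq.~(\ref{pulse}) shows that $\bar n^2[V-1/(4\bar n)]\to\infty$ for every rule of
feedback, every number of steps and every photon-number resolution.

Adaptive homodyne detection is the limit $b\to\infty$ of the balanced splitter.
By Eq.~(\ref{equator}), its coefficient of $\ln\bar n/\bar n^2$ is at least
$1/16$. This agrees in order of magnitude with Refs.~\cite{WK,BW}. Since
$2/33<1/16$, photon counting is asymptotically better than all adaptive homodyne
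schemes. The numerical comparison of Ref.~\cite{RG} was with the mark II scheme,
whose excess variance is $1/(8\bar n^{3/2})$.

\section{Conclusion}

For beams of unequal intensity, the best measurement on a photon depends on the
phase that is being sought. The cost of learning that measurement has been found
here to be of exact order $\ln Q/Q^2$ in the variance, with the coefficient
fixed to within a factor $1.3$. Eq.~(\ref{crossover}) reduces the exact
coefficient to the growth of $L_{\min}(T)$. I have not evaluated that growth
rate, nor shown that $L_{\min}(T)/\ln T$ converges. Equal intensities, dark
counts and delayed feedback have not been treated.

Several parts of the argument have precedents besides those already cited. The
localization of relative phase by photon detections is studied in
Refs.~\cite{Molmer,Cable}. First-order optimality of individual measurements on
qubits is shown in Refs.~\cite{GM,Bagan}. Ref.~\cite{GGG} proves that a
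two-stage null measurement fails already at first order, and repairs it by
displacing the null. Logarithmic lower bounds obtained by summing a Bayesian
error over the steps appear in Ref.~\cite{LTT}, for a cumulative infidelity. The
present paper bounds the second-order error of the final estimate for all
sequential measurements, and identifies $Q^{1/3}$ as the scale up to which a null
measurement is useful.

\end{document}
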